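\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\title[Stable polyharmonic maps into spheres]{Stable polyharmonic maps into spheres:\\ the critical dimension for every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider weak solutions $u:\Omega\subset\R^n\to S^k$ of the polyharmonic map system
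\[
(-\Delta)^mu\perp T_uS^k,\qquad n>2m.
\]
When $m=1$, minimizers with values in a sphere of large dimension are known to be smooth exactly up to dimension $6$. In this paper, we determine the critical dimension $n_*(m)$ for every order $m\ge2$: for $k$ large, all stable solutions are smooth if and only if $n\le n_*(m)$. Neither minimality nor stationarity is assumed. We find $n_*(3)=11$, as the equator map suggests, while for all large $m$ we find $n_*(m)=2m+4$, which is strictly less than it suggests. We also prove a Liouville theorem and estimate the singular set when $n>n_*(m)$.
\end{abstract}

\maketitle

\section{Introduction}

The polyharmonic map system
\begin{equation}\label{eq}
(-\Delta)^m u\perp T_uS^k\qquad\text{in }\Omega\subset\R^n,
\end{equation}
where $u$ takes values in the unit sphere $S^k\subset\R^{k+1}$, is the Euler--Lagrange equation of the extrinsic energy $\int|\nabla^mu|^2$. Its weak solutions are smooth when $n=2m$, see \cite{GS,GSZ}, and can be discontinuous as soon as $n>2m$. For harmonic maps, Schoen and Uhlenbeck \cite{SU} proved that minimizers with values in a sphere of large dimension are smooth for $n\le6$. This fails for $n\ge7$. The problem solved here is to find the dimension which plays the role of $6$ for an arbitrary order $m$.

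Throughout the paper, $m\ge2$ and $N=n-2m\ge1$. We write $L=(-\Delta)^m$ and $\cB(f,g)=\int\nabla^mf\cdot\nabla^mg\,dx$, and we let $X(\Omega)$ be the space of bounded $H^m$ functions with compact support in $\Omega$.

\begin{definition}
A map $u\in H^m_{loc}(\Omega;S^k)$ is a solution of \eqref{eq} if $\cB(u,\xi)=0$ for all $\xi\in X(\Omega)$ with $\xi\cdot u=0$. It is stable if, in addition,
\begin{equation}\label{stab}
\cB(u,|\xi|^2u)\le\cB(\xi,\xi)\qquad\text{for all such $\xi$.}
\end{equation}
It is a minimizer if no compactly supported modification with values in $S^k$ lowers its energy.
\end{definition}

Inequality \eqref{stab} says that the second derivative of the energy along $(u+s\xi)/|u+s\xi|$ is nonnegative at $s=0$. So minimizers are stable solutions.

Two explicit maps limit what can be true. The first is the equator map $u_e=(x/|x|,0)$, defined for $k\ge n$. It solves $Lu_e=\lambda|x|^{-2m}u_e$, and by \cite{FMR} it is a minimizer unless $\lambda$ exceeds the Hardy--Rellich constant $\mu$, that is, unless
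\begin{equation}\label{E}
\lambda:=\prod_{j=0}^{m-1}(1+2j)(N+1+2j)\;>\;\mu:=\prod_{j=0}^{m-1}\Big(\frac N2+2j\Big)^2.
\end{equation}
The second is the spiral $u_\tau=(\cos(\tau\log|x|),\sin(\tau\log|x|),0)$, $\tau>0$. For suitable $\tau$ it is also a minimizer (see Section \ref{s:crit}), unless
\begin{equation}\label{S}
\Theta(\tau):=\sum_{j=0}^{m-1}\Big(\arctan\frac{N+2j}\tau-\arctan\frac{2j}\tau\Big)<\pi\qquad\text{for all $\tau>0$.}
\end{equation}
Let $n_*=n_*(m)$ be the largest dimension in which both \eqref{E} and \eqref{S} hold. Our main result says that there is no other obstruction.

\begin{thm}\label{t1}
Let $2m<n\le n_*(m)$. There exist $k_0$, $C$ and $\sigma\in(0,1)$, depending on $m,n$ only, such that for $k\ge k_0$ every stable solution $u:B_2\to S^k$ of \eqref{eq} is smooth and satisfies
\begin{equation}\label{holder}
\|u\|_{C^\sigma(B_1)}\le C.
\end{equation}
If $n>n_*(m)$, there is a discontinuous minimizer $u:\R^n\to S^k$ for every $k\ge n$.
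\end{thm}

In the same range of dimensions, entire solutions can be classified.

\begin{thm}\label{t2}
Let $2m<n\le n_*(m)$ and $k\ge k_0$. If $u:\R^n\to S^k$ is a solution of \eqref{eq} which is stable, or which is smooth and stable outside a compact set, then $u$ is constant.
\end{thm}

Above the critical dimension, let $\sing u$ be the set of points near which $u$ is not smooth.

\begin{thm}\label{t3}
Let $n>n_*(m)$, let $k$ be large in terms of $m,n$, and let $u:\Omega\to S^k$ be a stable solution of \eqref{eq}. Then $u\in H^{m+1}_{loc}(\Omega)$ and $\mathcal H^{n-2m-2}(\sing u)=0$. If \eqref{S} holds, then
\[
\dim_{\mathcal H}\sing u\le n-n_*(m)-1,
\]
and this bound is attained by a minimizer.
\end{thm}

\begin{rem}
By Lemma \ref{l:dim}, $n_*(m)\ge2m+4$ for all $m$, $n_*(2)=9$, $n_*(3)=11$, and $n_*(m)=2m+4$ for $m\ge35$. A numerical evaluation of \eqref{E} and \eqref{S}, which no proof uses, gives
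\[
\begin{array}{c|cccccc}
m&2,3&4\text{--}7&8&9\text{--}12&13\text{--}28&\ge29\\\hline
n_*(m)-2m&5&6&7&6&5&4
\end{array}
\]
According to it, the equator map fixes the threshold up to $m=8$, and the spiral does so from $m=9$ on.
\end{rem}

\begin{rem}
The results are sharp in $n$, but we do not determine the best $k_0$. Some restriction on $k$ is needed: for $m=2$, the map $x/|x|$ from the unit ball of $\R^5$ to $S^4$ is a minimizer \cite{HW}.
\end{rem}

Let us place these theorems among earlier results. For $m=1$, J\"ager and Kaul \cite{JK} showed that the equator map is a minimizer exactly when $n\ge7$. The theorem of Schoen and Uhlenbeck was extended to stable stationary maps by Lin and Wang \cite{LW}. Karpukhin and Stern \cite{KS} obtained estimates independent of $k$, and Li \cite{Li} recently found the optimal condition on $k$. The classical argument reduces the problem to homogeneous maps by the monotonicity formula, and then combines Bochner's identity with the test function $|\nabla u|$.

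For $m=2$, Chang, Wang and Yang \cite{CWY} found a monotonicity formula and proved partial regularity of stationary maps into spheres. Minimizers are smooth outside a set of dimension $n-5$, by Hong and Wang \cite{HW} and Scheven \cite{Sch}. Hong and Thompson \cite{HT} showed that the equator map is a minimizer exactly when $n\ge10$.

Our main concern is the case $m\ge3$, where the lack of a monotonicity formula is a recognized obstacle (see e.g. \cite{AY}). Blatt \cite{Bl} derived one for $m=3$ and $n\le20$. Angelsberg and Pumberger \cite{AP} proved an $\eps$-regularity theorem under a higher integrability assumption. Gastel \cite{Ga} proved that $\mathcal H^{n-2m}(\sing u)=0$ for minimizers into $(2m-1)$-connected targets, which include $S^k$ for $k\ge2m$. Fardoun, Montaldo and Ratto \cite{FMR} settled the stability of the equator map for every $m$. For $m\ge3$, we know of no published theorem giving full regularity of minimizers into spheres in any dimension $n>2m$. We shall use the following result of Gastel and Scheven \cite{GS}:
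\begin{equation}\label{GS}
\text{for $n\ge2m$, every H\"older continuous solution of \eqref{eq} is smooth.}
\end{equation}

Our strategy comes from the work of Dupaigne, Ghergu and Hajlaoui \cite{DGH} on the Lane--Emden system, for which no monotonicity formula is known. They divide the solution by the explicit singular solution and multiply by a truncated optimizer of Hardy's inequality. Comparing the equation with stability, they bound a scale-invariant energy on a ball by the same energy on an annulus. Hole filling, as in Widman \cite{Wi}, then gives a universal H\"older estimate.

Two difficulties arise here. A map cannot be divided by $x/|x|$, and functions such as $|\nabla u|$ do not belong to $H^m$. However, if $R_a$ is the reflection across the hyperplane $a^\perp$, then the odd part of $u$ can be divided by the component $a\cdot x/|x|$ of the singular solution. This leads to the test functions
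\begin{equation}\label{test}
\xi_a(x)=|x|^{-N/2}\,\zeta(\log|x|)\,\frac{u(x)-u(R_ax)}{2\,a\cdot x/|x|},\qquad a\in S^{n-1},
\end{equation}
where $|x|^{-N/2}$ is the Hardy--Rellich optimizer and $\zeta$ is a cut-off. The quotient is a divided difference, familiar from Dunkl's theory \cite{Du}. It is constant for the equator map, and it lowers the degree of every spherical harmonic. Moreover, since $|u|=1$, the average of $|\xi_a|^2$ over $a$ is the scalar product of $u$ with an expression linear in $u$. So the equation evaluates the potential term in the stability inequality exactly, and everything reduces to inequalities between Fourier symbols. The fields \eqref{test} are not tangent to the sphere, and they lose a derivative. Both defects are dealt with in the next section, at the price of taking $k$ large.

\section{Stability reformulated}

We write $\|\cdot\|$ for the $L^2$ norm. Vectors and tensors carry Euclidean norms. Except in Section \ref{s:sing}, the constants $c,C>0$ depend on $m,n$ only, and never on $k$. By the Gagliardo--Nirenberg inequalities, $f\in H^m_{loc}\cap L^\infty$ implies $\nabla^jf\in L^{2m/j}_{loc}$. Hence this space is an algebra, and products are continuous along uniformly bounded sequences that converge in $H^m_{loc}$.

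Given a solution $u$, define a distribution $V$ by $\langle V,\phi\rangle=\cB(u,\phi u)$ for scalar $\phi\in X(\Omega)$. Splitting $\psi$ into its tangential and normal parts, we get
\begin{equation}\label{EL}
\cB(u,\psi)=\langle V,u\cdot\psi\rangle\qquad\text{for all }\psi\in X(\Omega),
\end{equation}
that is, $Lu=Vu$. Stability reads $\langle V,|\xi|^2\rangle\le\cB(\xi,\xi)$ for tangent $\xi$. Our first lemma almost removes the constraint on $\xi$. It combines the averaging argument of \cite{Le,SU} with the technique of Sobolev multipliers \cite{MS}.

\begin{lem}\label{l:mult}
Let $(\Omega,\Omega')$ be $(B_R,B_{3R/4})$ or $(B_R\setminus\overline{B_r},\,B_{3R/4}\setminus\overline{B_{2r}})$. There is $k_1=k_1(m,n)$ such that, if $k\ge k_1$ and $u$ is stable in $\Omega$, then for all scalar or vector valued $\phi,\psi\in C_c^\infty(\Omega')$,
\begin{align}
\|\nabla^m(\phi u)\|&\le C\|\nabla^m\phi\|,\label{m1}\\
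|\langle V,\phi\cdot\psi\rangle|&\le C\|\nabla^m\phi\|\,\|\nabla^m\psi\|,\label{m2}\\
\langle V,|\phi|^2\rangle&\le(1+\eps)\,\cB(\phi,\phi),\qquad \eps=C/k.\label{m3}
\end{align}
In \eqref{m1}, $\phi u$ stands for the scalar product when $\phi$ is vector valued.
\end{lem}

\begin{proof}
Let $\phi\in X(\Omega)$ be scalar. Apply stability to the fields $\phi\,(e_i-(e_i\cdot u)u)$, where $(e_i)$ is an orthonormal basis of $\R^{k+1}$, and sum over $i$. Since $u\otimes u$ has trace $1$, we obtain
\begin{equation}\label{avg}
k\langle V,\phi^2\rangle\le(k-1)\|\nabla^m\phi\|^2+\|\nabla^m(\phi\,u\otimes u)\|^2.
\end{equation}

\noindent{\bf Step 1: Controlled functions.}
Let $0\le\rho\in C^m_c(\Omega)$ and $0\le g\in L^2(\R^n)$, $g\ne0$. Say that $\phi$ is controlled if $|\nabla^j\phi|\le\rho^{1-j/m}g^{j/m}$ for $0\le j\le m$, and suppose that $\rho$ itself is controlled. Put $\beta=\|g\|^{1/m}$ and $b_0=1$, and for $1\le j\le m$ let $b_j$ be the norm of $\nabla^ju$ in $L^{2m/j}(\rho^2dx)$. The norm of $(g/\rho)^{1/m}$ in $L^{2m}(\rho^2dx)$ is at most $\beta$. For $1\le j<m$ and $p=2m/j$, an integration by parts (justified by mollifying $u$) and H\"older's inequality give
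\[
b_j^p\le C\int|\nabla^{j-1}u|\,|\nabla^ju|^{p-2}\Big(|\nabla^{j+1}u|+(g/\rho)^{1/m}|\nabla^ju|\Big)\rho^2\le Cb_{j-1}b_j^{p-2}(b_{j+1}+\beta b_j).
\]
So the numbers $c_j=\sum_{i\le j}\beta^{j-i}b_i$ satisfy $c_j^2\le Cc_{j-1}c_{j+1}$ and $c_0=1$, whence $c_j\le Cc_m^{j/m}$. As $c_m=b_m+\beta c_{m-1}$, Young's inequality yields
\[
b_j\le CY^{j/m},\qquad\text{where }Y=b_m+\|g\|.
\]
By the Leibniz rule and H\"older's inequality, controlled functions $\phi,\psi$ therefore satisfy
\begin{equation}\label{contr}
\|\nabla^m(\phi u)\|+\|\nabla^m(\phi\,u\otimes u)\|\le CY,\qquad|\langle V,\phi\cdot\psi\rangle|\le CY^2.
\end{equation}
In the same way,
\[
\langle V,\rho^2\rangle\ge b_m^2-Cb_m\sum_{j<m}b_j\beta^{m-j}\ge\tfrac12b_m^2-C\|g\|^2.
\]
Now \eqref{avg} with $\phi=\rho$ gives $kb_m^2\le Ck\|g\|^2+Cb_m^2$. Hence $Y\le C\|g\|$ when $k\ge k_1$.

\medskip
\noindent{\bf Step 2: General functions.}
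Normalize $\|\nabla^m\phi\|=\|\nabla^m\psi\|=1$. Put $f=|\nabla^m\phi|+|\nabla^m\psi|$, $I_sf=|x|^{s-n}*f$ and $F=I_mf$. Since $f$ is Lipschitz with compact support, $F\in C^m$. With $\mathcal M$ the maximal operator, set
\[
g_0=\mathcal Mf+|\nabla^mF|+|x|^{-m}F.
\]
Then $\|g_0\|\le C$, by the maximal theorem, Plancherel's theorem and the Hardy--Rellich inequality. For $j<m$, each of $|\nabla^j\phi|$, $|\nabla^j\psi|$, $|\nabla^jF|$ is at most $CI_{m-j}f$. Hedberg's inequality \cite[\S3.1]{AH} states that $I_{m-j}f\le CF^{1-j/m}(\mathcal Mf)^{j/m}$. So all three are bounded by $CF^{1-j/m}g_0^{j/m}$, and this remains true for $j=m$.

Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, $\chi=1$ in $\Omega'$ and $|\nabla^j\chi|\le C|x|^{-j}$. Note that $|x|^{-1}\le(g_0/F)^{1/m}$. Hence $\phi$, $\psi$ and $\rho$ are controlled if we choose $\rho=C_1\chi^mF$ and $g=C_2g_0$, with $C_1$ and then $C_2$ large. By Step 1, \eqref{contr} holds with $Y\le C$. This proves \eqref{m1} and \eqref{m2}. With \eqref{avg} it also proves \eqref{m3}, first for scalar $\phi$ and then componentwise.
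\end{proof}

Taking for $\phi$ a cut-off in \eqref{m1}, we see that
\begin{equation}\label{univ}
\|u\|_{H^m(B_2)}\le C\qquad\text{if $u$ is stable in $B_4$.}
\end{equation}
By \eqref{m2}, $\langle V,\phi\cdot\psi\rangle$ extends to a bounded bilinear form $V(\phi,\psi)$ on $H^m_0(\Omega')$, and \eqref{m1}--\eqref{m3} extend with it. On $X(\Omega')$ the extension agrees with the original expression. The next lemma allows unbounded test functions.

\begin{lem}\label{l:fam}
Under the assumptions of Lemma \ref{l:mult}, let $\psi\in H^m$ and $(\xi_a)\in L^2(S^{n-1};H^m)$ be supported in a fixed compact subset of $\Omega'$. If $u\cdot\psi=\fint|\xi_a|^2da$ almost everywhere, then
\[
\cB(u,\psi)\le(1+\eps)\fint\cB(\xi_a,\xi_a)\,da.
\]
In particular, $\cB(u,\psi)=0$ if $u\cdot\psi=0$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\Omega')$ equal $1$ near the compact set. By \eqref{EL} and density, $\cB(u,\psi)=V(\chi u,\psi)$. Let $V_\delta$ be a mollification of $V$. For $f,g\in H^m$ with compact support in $\Omega'$, the integral $\int V_\delta\,f\cdot g$ is an average of $V(f(\cdot+h),g(\cdot+h))$ over $|h|\le\delta$. So it is bounded by $C\|f\|_{H^m}\|g\|_{H^m}$ and tends to $V(f,g)$. Letting $\delta\to0$ in
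\[
\int V_\delta\,\chi u\cdot\psi=\fint\int V_\delta|\xi_a|^2\,dx\,da,
\]
we get $V(\chi u,\psi)=\fint V(\xi_a,\xi_a)\,da$, and \eqref{m3} concludes. For the last claim, take $\xi_a=0$ and use $\pm\psi$.
\end{proof}

The last lemma of this section gains one derivative, in every dimension.

\begin{lem}\label{l:gain}
There is $k_2=k_2(m,n)\ge k_1$ such that, if $k\ge k_2$ and $u$ is stable in $B_4$, then
\[
\|\nabla u\|_{H^m(B_1)}\le C\Lambda,\qquad\text{where }\Lambda=\|\nabla u\|_{H^{m-1}(B_3)}.
\]
\end{lem}

\begin{proof}
We may assume $\eps\le1$. Take $\eta\in C_c^\infty(B_2)$ with $\eta=1$ in $B_1$, and $\chi\in C_c^\infty(B_{5/2})$ with $\chi=1$ in $B_2$. For $|h|\le1/4$, write $f^h=f(\cdot+h)$. Set $w=u-u^h$ and $\xi=\eta w$, and note that $\|w\|_{H^{m-1}(B_{5/2})}\le C|h|\Lambda$. By \eqref{m3}, the forms
\[
Q=(1+\eps)\cB-V,\qquad Q^h=(1+\eps)\cB-V^h
\]
are nonnegative on $H^m_0(B_{5/2})$.

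\medskip
\noindent{\bf Step 1: $Q(\xi,\xi)$ is small.}
Since $|w|^2=2u\cdot w=-2u^h\cdot w$, the equations for $u$ and $u^h$ give
\[
V(\xi,\xi)+V^h(\xi,\xi)=2\cB(w,\eta^2w).
\]
Next, $\cB(\xi,\xi)-\cB(w,\eta^2w)=-\frac12\langle[[L,\eta],\eta]w,w\rangle$, and the double commutator has order $2m-2$. Therefore
\begin{equation}\label{Qsmall}
Q(\xi,\xi)\le Q(\xi,\xi)+Q^h(\xi,\xi)\le2\eps\,\cB(\xi,\xi)+C|h|^2\Lambda^2.
\end{equation}

\noindent{\bf Step 2: Increments of $V$.}
For scalar $\phi\in C_c^\infty(\R^n)$ put $\psi=\chi\phi\,u^h$. By \eqref{m1}, $\|\psi\|_{H^m}\le C\|\phi\|_{H^m}$. By \eqref{EL},
\[
\cB(w,\eta\psi)=\langle V,\eta\phi\,u\cdot u^h\rangle-\langle V^h,\eta\phi\rangle,\qquad V(\xi,\psi)=\langle V,\eta\phi\,(u\cdot u^h-1)\rangle.
\]
Subtracting, and using that $[L,\eta]$ has order $2m-1$, we find
\[
\langle V-V^h,\eta\phi\rangle=Q(\xi,\psi)-\eps\cB(\xi,\psi)+O(|h|\Lambda\|\psi\|_{H^m}).
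\]
The Cauchy--Schwarz inequality for $Q$, together with \eqref{Qsmall} and \eqref{m2}, yields
\[
\|\eta(V-V^h)\|_{H^{-m}}\le C\sqrt\eps\,\|\xi\|_{H^m}+C|h|\Lambda.
\]
Let $W=\eta V$ and $U=\eta(u-\bar u)$, where $\bar u$ is the mean of $u$ on $B_3$. By \eqref{m1}, $|\langle V,\phi\rangle|\le C\Lambda\|\phi\|_{H^m}$ for $\phi\in C_c^\infty(B_3)$. By Poincar\'e's inequality, $\|u-\bar u\|_{H^m(B_3)}\le C\Lambda$. So we may move $\eta$ inside the increments, and obtain
\begin{equation}\label{incr}
\|W\|_{H^{-m}}\le C\Lambda,\qquad\|W-W^h\|_{H^{-m}}\le C\sqrt\eps\,\|U-U^h\|_{H^m}+C|h|\Lambda.
\end{equation}

\noindent{\bf Step 3: Conclusion.}
For $0<s\le1/4$ and $F\in H^r(\R^n)$, let
\[
K_r(F)=\inf_{F=F_0+F_1}\big(\|F_0\|_{H^r}+s\|F_1\|_{H^{r+1}}\big).
\]
This is comparable to $s\|F\|_{H^r}+\sup_{|h|\le s}\|F-F^h\|_{H^r}$, uniformly in $s$, as one sees by taking for $F_1$ a mollification of $F$. Thus \eqref{incr} gives $K_{-m}(W)\le C\sqrt\eps\,K_m(U)+Cs\Lambda$.

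The map $\psi\mapsto\chi u\cdot\psi$ has norm at most $C$ on $H^m$ and on $L^2$, hence on $H^{m-1}$ by interpolation. Its adjoint $F\mapsto\chi uF$ is then bounded on $H^{-m}$ and $H^{1-m}$, so that $K_{-m}(\chi uW)\le CK_{-m}(W)$. By \eqref{EL},
\[
(1+L)U=\chi uW+Z,\qquad Z=U+[L,\eta](u-\bar u),\qquad\|Z\|_{H^{1-m}}\le C\Lambda.
\]
Inverting $1+L$, we arrive at $K_m(U)\le C\sqrt\eps\,K_m(U)+Cs\Lambda$. Since $K_m(U)$ is finite, it follows for $k$ large that $K_m(U)\le Cs\Lambda$ for all $s\le1/4$. This means that $\|U\|_{H^{m+1}}\le C\Lambda$.
\end{proof}

\section{The critical dimension}\label{s:crit}

Write $x=e^t\theta$ with $(t,\theta)\in\cC=\R\times S^{n-1}$. Then $L=|x|^{-2m}P$, where $P$ is a differential operator on $\cC$. On spherical harmonics of degree $l$ it acts as $P_l(\partial_t)$, with
\[
P_l(z)=\prod_{j=0}^{m-1}(l+2j-z)(l+2j+N+z).
\]
Set
\[
M_l(\tau)=P_l\Big(i\tau-\frac N2\Big)=\prod_{j=0}^{m-1}\Big(\Big(l+2j+\frac N2\Big)^2+\tau^2\Big).
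\]
Thus $\lambda=P_1(0)$ and $\mu=M_0(0)$, and $M_l(\tau)$ increases with $l$. For a function $f$ on $\cC$, let $\hat f_l$ be the unitary Fourier transform in $t$ of its component of degree $l$. Given a symbol $b=b(l,\tau)$, put
\[
\cS(b;f)=\sum_{l\ge0}\int_\R b(l,\tau)\,\|\hat f_l(\tau)\|^2_{L^2(S^{n-1})}\,d\tau.
\]
The norm $\|f\|^2_{H^r(\cC)}$ is comparable to $\cS((1+l^2+\tau^2)^r;f)$. For $f\in H^m_{loc}(\cC)$ and compactly supported $g\in H^m(\cC)$, we have
\begin{equation}\label{cyl}
\cB(f,|x|^{-N}g)=\int_\cC Pf\cdot g,\qquad\cB(|x|^{-N/2}g,|x|^{-N/2}g)=\cS(M_l;g).
\end{equation}
Here and below, integrals on $\cC$ are understood as duality pairings when necessary. Finally, for $\tau>0$,
\begin{equation}\label{arg}
P_l(i\tau)=|P_l(i\tau)|\,e^{-i\Theta_l(\tau)},\qquad\Theta_l(\tau)=\sum_{j=0}^{m-1}\int_{l+2j}^{l+2j+N}\frac{\tau\,dy}{\tau^2+y^2}.
\end{equation}
Note that $0<\Theta_l\le\Theta_0=\Theta$, that $\Theta(0^+)=\pi/2$, and that $\Theta(\infty)=0$.

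\begin{lem}\label{l:dim}
Conditions \eqref{E} and \eqref{S} hold together if and only if $2m<n\le n_*(m)$, and $2m+4\le n_*(m)<\infty$. Moreover, $n_*(2)=9$ and $n_*(3)=11$. For $m\ge35$ we have $n_*(m)=2m+4$, although \eqref{E} holds for $n=2m+5$.
\end{lem}

\begin{proof}
The function $\Theta$ increases with $N$. Each factor $(1+2j)(N+1+2j)/(N/2+2j)^2$ of $\lambda/\mu$ decreases to $0$ as $N$ increases. This gives the equivalence and $n_*<\infty$. Let $\phi(y)=\arctan(y/\tau)$. For $N=4$, every factor of $\lambda/\mu$ exceeds $1$, and $\Theta=\phi(2m)+\phi(2m+2)-\phi(2)<\pi$.

For $N=5$, we have $\lambda/\mu=144/(45/4)^2>1$ when $m=2$, and the factors with $j\ge2$ exceed $1$. For $N=6$, $\lambda/\mu$ equals $189/225$ when $m=2$ and $10395/11025$ when $m=3$. For $N=5$ and $m\le3$, the first term of $\Theta$ is below $\pi/2$. The others are below $\pi/4$, because $\phi(b)-\phi(a)\le\arctan\frac{b-a}{2\sqrt{ab}}$. This determines $n_*(2)$ and $n_*(3)$.

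Finally, let $N=5$, $m\ge35$ and $\tau=10$. By concavity of $\phi$, $\Theta$ is at least the mean of its values for $N=4$ and $N=6$. Both of these sums telescope, and so
\[
\Theta(10)\ge\tfrac52\phi(2m)-\phi(2)-\tfrac12\phi(4)\ge\tfrac52\big(\tfrac\pi2-\tfrac17\big)-\tfrac25>\pi.\qedhere
\]
\end{proof}

Conditions \eqref{E} and \eqref{S} involve only the lowest modes. The next lemma shows that they control all the others.

\begin{lem}\label{l:sym}
If \eqref{S} holds, then for $l\ge0$ and $\tau\ne0$,
\begin{equation}\label{symS}
-\frac{\im P_l(i\tau)}\tau\ge c\,(1+l^2+\tau^2)^{m-1}.
\end{equation}
If \eqref{E} holds, then for $l\ge1$ and $\tau\in\R$,
\begin{equation}\label{symE}
l\,\big(\re P_l(i\tau)-M_{l-1}(\tau)\big)\ge c\,l^{2m}-C\tau^2(l^2+\tau^2)^{m-1}.
\end{equation}
\end{lem}

\begin{proof}
Both sides of \eqref{symS} are even, so let $\tau>0$. Under \eqref{S} we have $\sup\Theta<\pi$, hence $\sin\Theta_l\ge c\,\Theta_l$. For $l\ge1$,
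\[
\Theta_l\ge\frac\tau{\tau^2+(l+1)^2},\qquad|P_l(i\tau)|\ge(l^2+\tau^2)^m.
\]
For $l=0$, $\Theta_0\ge\arctan(1/\tau)$ and $|P_0(i\tau)|\ge\tau(1+\tau^2)^{m-1/2}$. So \eqref{symS} follows from \eqref{arg}.

Turning to \eqref{symE}, we first show that $P_l(0)>M_{l-1}(0)$ for all $l\ge1$. Applying the formula $\log(b/a)=\int_0^\infty(e^{-as}-e^{-bs})\,ds/s$ to each factor, we find
\[
J_l:=\log\frac{P_l(0)}{M_{l-1}(0)}=\int_0^\infty e^{-(l-1)s}\,\omega(s)\Big(1-e^{-s}\cosh\frac{Ns}2\Big)ds,\qquad\omega(s)=\frac2s\,e^{-Ns/2}\sum_{j=0}^{m-1}e^{-2js}.
\]
The last factor of the integrand is concave, vanishes at $0$ and has slope $1$ there. Either it stays positive, and then $J_l>0$, or it changes sign exactly once, at some $s_0$. In the latter case $J_l\ge e^{-(l-1)s_0}J_1$, and $J_1>0$ is \eqref{E}.

Now $G(l,\tau)=\re P_l(i\tau)-M_{l-1}(\tau)$ is a polynomial in $(l,\tau)$, even in $\tau$. Its degree is at most $2m-1$, because the terms $(l^2+\tau^2)^m$ cancel. The polynomial $G(l,0)$ has leading term $2m\,l^{2m-1}$ and is positive for $l\ge1$, so $G(l,0)\ge c\,l^{2m-1}$. Also, $G(l,\tau)-G(l,0)$ is $\tau^2$ times a polynomial of degree at most $2m-3$. This proves \eqref{symE}.
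\end{proof}

We can already prove that the range of dimensions is optimal. The argument is the one used for the equator map in \cite{JK,HT,FMR}.

\begin{proof}[Proof of the second part of Theorem \ref{t1}]
Let $n>n_*$. If \eqref{E} fails, take $u=u_e$ and $\kappa=\lambda$. If \eqref{S} fails, choose $\tau$ with $\Theta(\tau)=\pi$, and take $u=u_\tau$ and $\kappa=P_0(i\tau)$, which is real and negative by \eqref{arg}. In both cases $\kappa\le\mu$. Since $n>2m$, $u$ belongs to $H^m_{loc}(\R^n)$ and solves $Lu=\kappa|x|^{-2m}u$ weakly in $\R^n$.

Let $u+w$ take values in $S^k$, with $w\in H^m$ compactly supported. Then $2u\cdot w=-|w|^2$, so the energy of $u+w$ exceeds that of $u$ by
\[
\cB(w,w)+2\cB(u,w)=\cB(w,w)-\kappa\int\frac{|w|^2}{|x|^{2m}}\,dx.
\]
This is nonnegative by the Hardy--Rellich inequality, which follows from \eqref{cyl}, $M_l(\tau)\ge\mu$ and density.
\end{proof}

\section{Divided differences on the sphere}

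For $a,\theta\in S^{n-1}$, put
\[
R_a\theta=\theta-2(a\cdot\theta)a,\qquad D_af(\theta)=\frac{f(\theta)-f(R_a\theta)}{2\,a\cdot\theta}.
\]
Let $\cN$ be the Dirichlet-to-Neumann operator of the unit ball, which multiplies spherical harmonics of degree $l$ by $l$. On $\cC$, both $D_a$ and $\cN$ act in the variable $\theta$.

\begin{lem}\label{l:refl}
If $f\in H^1(S^{n-1};S^k)$, then
\begin{equation}\label{carre}
\fint|D_af|^2\,da=f\cdot\cN f\qquad\text{almost everywhere.}
\end{equation}
If $v\in H^{m+1}(\cC)$ has compact support and $\xi_a=|x|^{-N/2}D_av$, then $(\xi_a)\in L^2(S^{n-1};H^m(\R^n))$ and
\begin{equation}\label{lower}
\fint\cB(\xi_a,\xi_a)\,da\le\cS(lM_{l-1};v).
\end{equation}
\end{lem}

\begin{proof}
Fix $\theta$. The map $a\mapsto y=R_a\theta$ satisfies $|\theta-y|=2|a\cdot\theta|$. It is two-to-one almost everywhere, with Jacobian $2|\theta-y|^{n-2}$. So for smooth $f$ with values in $\R^{k+1}$,
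\[
\fint|D_af(\theta)|^2da=\fint_{S^{n-1}}\frac{|f(\theta)-f(y)|^2}{|\theta-y|^n}\,dy.
\]
By Poisson's formula, the right-hand side equals $-\frac12\cN F(\theta)$, where $F=|f-f(\theta)|^2$. Hence
\begin{equation}\label{carre2}
\fint|D_af|^2da=f\cdot\cN f-\tfrac12\cN|f|^2,\qquad\fint\|D_af\|^2da=\int_{S^{n-1}}f\cdot\cN f.
\end{equation}
By the second identity and density, the first extends to $f\in H^1$ in the sense of distributions. When $|f|=1$, it reduces to \eqref{carre}.

For \eqref{lower}, fix $\tau$ and consider, on finite sums of spherical harmonics, the Hermitian form
\[
q(f)=\fint\sum_jM_j(\tau)\,\|(D_af)_j\|^2\,da,
\]
where $(\cdot)_j$ is the component of degree $j$. This form is invariant under $O(n)$. By Schur's lemma, harmonics of different degrees are orthogonal for $q$. If $Y$ is a harmonic of degree $l\ge1$, then the polynomial $Y-Y\circ R_a$ is divisible by $a\cdot x$. So $D_aY$ contains only harmonics of degree at most $l-1$, and by \eqref{carre2},
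\[
q(Y)\le M_{l-1}(\tau)\fint\|D_aY\|^2da=l\,M_{l-1}(\tau)\,\|Y\|^2.
\]
Also $q$ vanishes on constants. Integrating in $\tau$ and using \eqref{cyl}, we get \eqref{lower} when $v$ involves finitely many degrees. The right-hand side of \eqref{lower} is at most $C\|v\|^2_{H^{m+1}}$, so the general case follows by density.
\end{proof}

\section{The case $n\le n_*$: a hole-filling iteration}

For $j\in\mathbb Z$, let $\cC_j=(j,j+1)\times S^{n-1}$ and $E_j=\|\nabla u\|^2_{H^{m-1}(\cC_j)}$, the derivatives being taken on the cylinder. Thus $E_j$ is comparable to
\[
\sum_{i=1}^m\int_{e^j<|x|<e^{j+1}}|x|^{2i-n}|\nabla^iu|^2\,dx.
\]
Let $k\ge k_2$. Rescale \eqref{univ} and Lemma \ref{l:gain} to balls $B_{|x|/10}(x)$, and cover $\cC_j$ by a bounded number of them. We obtain
\begin{equation}\label{ann}
E_j\le C,\qquad\|\nabla u\|^2_{H^m(\cC_j)}\le C(E_{j-1}+E_j+E_{j+1}),
\end{equation}
whenever $u$ is stable in $\{e^{j-1}<|x|<e^{j+2}\}$.

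Given integers $p\le q$, let $A_{p,q}=\{e^{p-2}<|x|<e^{q+3}\}$ and $\cE=E_{p-1}+E_{q+1}$. Fix $\zeta\in C_c^\infty((p-1,q+2))$ equal to $1$ near $[p,q+1]$, with derivatives bounded independently of $p,q$. Let $u^\perp$ be $u$ minus its mean over $S^{n-1}$. By Poincar\'e's inequality on the sphere, $\|u^\perp\|^2_{H^m(\cC_j)}\le CE_j$.

We begin with the radial derivative, for which a Pohozaev identity is enough.

\begin{lem}\label{l:rad}
Assume \eqref{S}. Let $u$ be a solution in $A_{p,q}$ which is either smooth, or stable with $k\ge k_2$. Then
\[
\|\zeta\,\partial_tu\|^2_{H^{m-1}(\cC)}\le C\cE.
\]
\end{lem}

\begin{proof}
In both cases $|x|^{-N}\zeta^2\partial_tu$ belongs to $H^m$ and is orthogonal to $u$. By the equation (through Lemma \ref{l:fam} in the stable case) and \eqref{cyl},
\[
\int_\cC Pu\cdot\zeta^2\partial_tu=0.
\]
Write $P=A+T\partial_t$, where $A$ has symbol $P_l(0)$ and $T$ has symbol $(P_l(z)-P_l(0))/z$. The operator $A$ is symmetric, acts in $\theta$ only, and annihilates constants. So
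\[
\int_\cC Au\cdot\zeta^2\partial_tu=-\int_\cC\zeta\zeta'\,Au^\perp\cdot u^\perp=O(\cE).
\]
The differential operator $T$ has order $2m-1$. Hence $[T,\zeta]$ has order $2m-2$, with coefficients supported in $\cC_{p-1}\cup\cC_{q+1}$, and
\[
\int_\cC T\partial_tu\cdot\zeta^2\partial_tu=\int_\cC T(\zeta\partial_tu)\cdot\zeta\partial_tu+O(\cE)=\cS\Big(\frac{\im P_l(i\tau)}\tau;\zeta\partial_tu\Big)+O(\cE).
\]
We conclude by \eqref{symS}.
\end{proof}

The central estimate bounds the energy of a long annulus by that of its two ends.

\begin{lem}\label{l:key}
Let $2m<n\le n_*$. There is $k_0=k_0(m,n)\ge k_2$ such that, if $k\ge k_0$ and $u$ is stable in $A_{p,q}$, then
\begin{equation}\label{key}
\sum_{j=p}^qE_j\le C\,(E_{p-2}+E_{p-1}+E_{q+1}+E_{q+2}).
\end{equation}
\end{lem}

\begin{proof}
Put $v=\zeta u^\perp$. By \eqref{ann}, $v\in H^{m+1}(\cC)$ and
\begin{equation}\label{vbound}
\|v\|^2_{H^{m+1}}\le C\sum_{j=p-2}^{q+2}E_j.
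\end{equation}

\noindent{\bf Step 1: The stability inequality.}
Since $D_av=\zeta D_au$, the fields $\xi_a=|x|^{-N/2}D_av$ are those of \eqref{test}. By \eqref{carre},
\[
\fint|\xi_a|^2da=u\cdot\psi,\qquad\text{where }\psi=|x|^{-N}\zeta^2\cN u\in H^m.
\]
Lemma \ref{l:fam}, \eqref{cyl} and \eqref{lower} give
\begin{equation}\label{st}
\int_\cC Pu\cdot\zeta^2\cN u\le(1+\eps)\,\cS(lM_{l-1};v)\le\cS(lM_{l-1};v)+C\eps\|v\|^2_{H^{m+1}}.
\end{equation}

\noindent{\bf Step 2: The left-hand side.}
The operator $P$ preserves degrees and $\cN$ annihilates degree $0$, so $u$ may be replaced by $u^\perp$. Therefore
\[
\int_\cC Pu\cdot\zeta^2\cN u=\int_\cC Pv\cdot\cN v-\int_\cC[P,\zeta]u^\perp\cdot\zeta\cN u^\perp.
\]
The first term equals $\cS(l\re P_l(i\tau);v)$. In the second, $[P,\zeta]$ has order $2m-1$ and is supported in $\cC_{p-1}\cup\cC_{q+1}$, while $\cN$ has order $1$ and acts in $\theta$ only. Pairing $H^{1-m}$ with $H^{m-1}$, we see that this term is $O(\cE)$. Hence \eqref{st} and \eqref{symE} yield
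\begin{equation}\label{angular}
\cS(l^{2m};v)\le C\|\partial_tv\|^2_{H^{m-1}}+C\eps\|v\|^2_{H^{m+1}}+C\cE.
\end{equation}

\noindent{\bf Step 3: Conclusion.}
We have $\partial_tv=(\zeta\partial_tu)^\perp+\zeta'u^\perp$, so Lemma \ref{l:rad} gives $\|\partial_tv\|^2_{H^{m-1}}\le C\cE$. As $v$ has no component of degree $0$,
\[
\|v\|^2_{H^m}\le C\,\cS(l^{2m};v)+C\|\partial_tv\|^2_{H^{m-1}}.
\]
Where $\zeta=1$, the gradient of $u$ is $(\zeta\partial_tu,\nabla_\theta v)$. Combining Lemma \ref{l:rad}, \eqref{angular} and \eqref{vbound}, we get
\[
\sum_{j=p}^qE_j\le C\|\zeta\partial_tu\|^2_{H^{m-1}}+C\|v\|^2_{H^m}\le C\eps\sum_{j=p-2}^{q+2}E_j+C\cE.
\]
The constants do not depend on $k$, $p$ or $q$, and $\eps=C/k$. So \eqref{key} holds for $k$ large.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{t1}]
Fix $x_0\in B_1$ and take it as the origin, so that $u$ is stable in the unit ball. By \eqref{ann}, $E_j\le C$ for $j\le-2$. Let $\Sigma_q=\sum_{j\le q}E_j$. Letting $p\to-\infty$ in \eqref{key}, we first find $\Sigma_{-4}\le C$. In particular $E_j\to0$ as $j\to-\infty$. Letting $p\to-\infty$ once more, we obtain
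\[
\Sigma_q\le C(E_{q+1}+E_{q+2})=C(\Sigma_{q+2}-\Sigma_q),\qquad q\le-4.
\]
Thus $\Sigma_q\le\frac C{1+C}\Sigma_{q+2}$. By iteration, there is $\sigma=\sigma(m,n)\in(0,1)$ such that
\[
\int_{B_r(x_0)}|\nabla u|^2\,dx\le Cr^{n-2+2\sigma}\qquad\text{for all }x_0\in B_1,\ r\le e^{-3}.
\]
Morrey's Dirichlet growth theorem gives \eqref{holder}. After translation and scaling, $u$ is locally H\"older continuous in $B_2$, hence smooth by \eqref{GS}.
\end{proof}

\section{The case $n\le n_*$: solutions stable outside a compact set}

\begin{proof}[Proof of Theorem \ref{t2}]
A stable solution is smooth by Theorem \ref{t1}. So we may assume that $u$ is smooth and stable outside a compact set. Fix $p$ large. By \eqref{ann}, the right-hand side of \eqref{key} stays bounded as $q\to+\infty$. Hence $\sum_{j\ge p}E_j<\infty$, and $E_j\to0$ as $j\to+\infty$. Since $u$ is smooth at the origin, $E_j\to0$ as $j\to-\infty$ as well.

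Lemma \ref{l:rad} requires no stability for smooth solutions. Letting $p\to-\infty$ and $q\to+\infty$ in it, we get $\partial_tu=0$. So $u$ is homogeneous of degree $0$ and continuous at the origin, and therefore constant.
\end{proof}

\section{The case $n>n_*$: the singular set}\label{s:sing}

In this section $k\ge\max\{k_2(m,n),\,k_0(m,n_*),\,n\}$ is fixed, and constants may depend on it. Set
\[
\Phi_u(x,r)=\sum_{i=1}^mr^{2i-n}\int_{B_r(x)}|\nabla^iu|^2.
\]

\begin{lem}\label{l:epsreg}
There is $\delta>0$ such that, if $u$ is stable in $B_r(x)$ and $\Phi_u(x,r)\le\delta$, then $u$ is smooth in $B_{r/2}(x)$.
\end{lem}

\begin{proof}
We claim that for some $\vartheta\in(0,1/4)$ and $\delta_0>0$, the bound $\Phi_u(x,r)\le\delta_0$ implies $\Phi_u(x,\vartheta r)\le\frac12\Phi_u(x,r)$. The lemma then follows with $\delta=2^{-n}\delta_0$, by iteration at each point of $B_{r/2}(x)$, Morrey's theorem and \eqref{GS}.

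If the claim fails for a given $\vartheta$, there are maps $u_i$, stable in $B_1$, with $d_i^2=\Phi_{u_i}(0,1)\to0$ and $\Phi_{u_i}(0,\vartheta)>d_i^2/2$. Let $\bar u_i$ be the mean of $u_i$ on $B_1$ and $v_i=(u_i-\bar u_i)/d_i$. The $v_i$ are bounded in $H^m(B_1)$ and, by Lemma \ref{l:gain}, in $H^{m+1}_{loc}(B_1)$. Along a subsequence, $v_i\to v$ and $u_i\to z$ in $H^m_{loc}$, where $z\in S^k$ is a constant.

From $u_i\cdot\nabla v_i=0$ we get $z\cdot\nabla v=0$. For $\psi\in C_c^\infty(B_1;z^\perp)$, the equation gives $\cB(v_i,\psi)=\cB(v_i,(\psi\cdot u_i)u_i)\to0$. So $Lv=0$ and $\Phi_v(0,1)\le1$, whence $\Phi_v(0,\vartheta)\le C\vartheta^2$. This contradicts $\Phi_v(0,\vartheta)\ge1/2$ if $\vartheta$ was chosen small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Lemma \ref{l:gain}, $u\in H^{m+1}_{loc}$. By the Gagliardo--Nirenberg inequalities, $F=\sum_{i=1}^m|\nabla^iu|^{2(m+1)/i}$ is locally integrable. Lemma \ref{l:epsreg} and H\"older's inequality give $r^{2m+2-n}\int_{B_r(x)}F\ge c$ for all $x\in\sing u$ and all small $r$. The set of points with this property is $\mathcal H^{n-2m-2}$-null.

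Assume now \eqref{S}. We check the three hypotheses of Federer's dimension reduction \cite[Appendix A]{Si} for the class of stable solutions, which is invariant under translations and dilations.

First, the class is compact in $H^m_{loc}$. Indeed, it is bounded in $H^{m+1}_{loc}$ by \eqref{univ} and Lemma \ref{l:gain}. If $u_i\to u$ and $\xi\in X$ is tangent to $u$, then the fields $\xi-(\xi\cdot u_i)u_i$ are tangent to $u_i$, uniformly bounded, and converge to $\xi$ in $H^m$. So the limit is a stable solution.

Second, a limit of singular points of $u_i$ is a singular point of $u$, by Lemma \ref{l:epsreg}.

Third, blow-up limits are homogeneous. Indeed, Lemma \ref{l:rad} and \eqref{ann} show that $\partial_tu$ is square integrable on a half-cylinder $\{t<t_0\}$, whatever the center.

If $\dim_{\mathcal H}\sing u>n-n_*-1$, the reduction therefore produces a singular stable solution on $\R^n$ which is invariant under translations in $n-n_*$ independent directions. Write it as $w(x')$, where $x=(x',y)\in\R^{n_*}\times\R^{n-n_*}$. Testing with $\xi(x')\phi(y/R)$ and letting $R\to\infty$, we see that $w$ is a stable solution in $\R^{n_*}$. By Theorem \ref{t1} it is smooth, which is a contradiction.

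Finally, take the minimizer $u_e$ or $u_\tau$ on $\R^{n_*+1}$ given by Section \ref{s:crit}, and regard it as a map on $\R^n$. By Fubini's theorem it is still a minimizer, and its singular set is a subspace of dimension $n-n_*-1$.
\end{proof}

\end{document}
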